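\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\large\bf Pricing Breakthroughs: Short Proofs for Contracts and Contests\\
in Innovation Procurement}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Why should a buyer who funds several research projects keep all of them
running and then cancel them together? Qiu and Snyder (2026) prove that
interdependent contracts with this feature are optimal, using a verification
argument and a lengthy computation of the value of one more project. This
paper gives a short proof that needs neither. Expected effort cost equals the
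expected sum of prices attached to the breakthroughs, with later breakthroughs
priced higher. The proposed stopping rule buys exactly the breakthroughs that
are worth their prices, which is the best choice even in hindsight. The proof
extends optimality to mechanisms that pause, stagger, or slow down research.
The paper also shortens the proof of Qiu and Snyder's other main result, the
expenditure comparison between fixed-prize contests and contracts, by reducing
it to a concavity inequality and a linear interpolation.

\medskip
\noindent{\bf Journal of Economic Literature codes:} O31, D82, D86, H57

\section{Introduction}

Consider an agency that funds several laboratories, each testing a different
candidate drug. A laboratory that has long been silent is less likely to
deliver, and every drug already delivered makes the next one less valuable.
Both facts push the agency toward canceling projects. It might cancel them one
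at a time, suspend some while it waits for the others, or end them all at
once. Which is best, and how should the laboratories be paid?

\citet{QS}, henceforth QS, answer these questions. Their first main result
(their Theorem~1) concerns the case in which both breakthroughs and breakdowns
can be rewarded. It is then optimal to pay each firm for its own news and let
rivals' news affect only its termination date. If firms are symmetric and
silence is bad news, all unresolved firms work until a common deadline, which
moves weakly earlier after each success. The hard part is to exclude policies
that drop some firms and keep others. QS write down a Hamilton--Jacobi--Bellman
equation and give a supermartingale verification. This requires showing that
the candidate value increases with the number of active firms, which they do
by computing the effects of an extra firm on innovation value and on effort
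cost as binomial sums and integrating the difference by parts.

The proof given here (Theorem~\ref{thm:mixed}) replaces that argument with a
change of accounting. Treat effort as free, and instead charge each
breakthrough a price: the flow cost of effort divided by the hazard rate at
which the breakthrough arrived. Expected cost is unchanged under every policy.
Each firm's price is fixed by its own technological draw, so a policy merely
selects from a list of priced items. With a concave value, the best selection
takes the cheapest items for as long as marginal value exceeds price. Symmetric
firms working in parallel deliver the items cheapest first, and the common
deadline stops at the right place in the list. The argument applies to
arbitrary effort paths, so it yields optimality in a larger class than the one
for which QS verify it. It also gives a formula for the optimal payoff.

QS's second main result (their Theorem~3 and Corollary~1) concerns the case
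without breakdowns. At an interior success cutoff, an equal-sharing contest
costs more than contracts below a critical horizon and less above it. Their
proof uses continuation values, a dynamic-programming verification, a change
of variables, and four auxiliary claims. The proof given here
(Theorem~\ref{thm:contest} and Corollary~\ref{cor:contest}) starts from the
fact that a winner's share does not depend on when it wins. For the relevant
prizes, this makes a firm's payoff concave in its effort path, so first-order
conditions suffice. One interpolation identity then signs all of them.

Both results are proved in full from the primitives of the model. QS's other
results, including those on rank-contingent prizes and time-varying payments,
are neither used nor revisited.

\subsection{Literature Review}

The model and the statements are due to QS, whose proofs are the only earlier
ones I know. Equal-sharing contests with cutoff disclosure go back to
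\citet{HKL}. I keep QS's zero-rent payments and their reduction of the
principal's problem to surplus maximization. I also borrow a device from their
Section~5, which is to ask what would happen if a given firm never produced
news. Their Theorem~5 compares common stopping times path by path, but that
comparison does not cover selective termination. At the expenditure-equivalent
prize, identity~\eqref{eq:key} below is equivalent to a decomposition in their
Appendix~C. The contribution here is its direct derivation.

Replacing running costs by a fair charge and then optimizing path by path is
an established method. It originates in the prevailing-charge proof of the
Gittins index theorem by \citet{Weber}, and \citet{DTW} develop an undiscounted
version. \citet{KWW}, \citet{Armstrong}, and \citet{CDK} similarly turn the
search problem of \citet{Weitzman} into a static choice. Closest to
Section~\ref{sec:mixed} are \citet{Singla} and \citet{GJSS}, who bound the
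value of selecting several items by a free-information problem and convert
greedy algorithms for that problem into search policies. See \citet{Choi} for
recent work on such bundle search. In the models of Singla and of Gupta et al.,
one item is advanced at a time, in discrete steps, with no calendar deadline.
I apply their idea to parallel experimentation in continuous time with a finite
horizon, where the required identity has a one-line proof.

\section{Model}

\subsection{Environment}

There are $n$ firms and a finite horizon $T>0$. Firm $i$'s approach is feasible
with probability $\delta_i\in(0,1)$; let $\theta_i$ record whether it is. The
firm chooses effort $\alpha_i(t)\in[0,1]$ at flow cost $c\alpha_i(t)$, where
$c>0$. Its cumulative effort is $A_i(t)=\int_0^t\alpha_i$. Per unit of effort,
a feasible approach yields a breakthrough (a success) at rate $\lambda_i>0$,
and an infeasible one yields a breakdown at rate $\mu_i\ge0$. Either event
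resolves the approach and ends work on it.

Equivalently, approach $i$ is resolved when $A_i$ reaches a threshold $X_i$,
which is exponential with rate $\lambda_i$ or $\mu_i$ according to $\theta_i$.
Rate zero means $X_i=\infty$. The pairs $(\theta_i,X_i)$ are independent across
firms. Put $s_i=X_i$ for a feasible approach and $s_i=\infty$ otherwise, so
that $s_i$ is the effort needed for success. Write
\begin{align*}
F_i(x)&=\Prob(s_i\le x)=\delta_i(1-e^{-\lambda_i x}),\\
S_i(x)&=\Prob(X_i>x)=\delta_ie^{-\lambda_i x}+(1-\delta_i)e^{-\mu_i x}.
\end{align*}
The densities of success and breakdown are $f_i=F_i'$ and
$g_i(x)=(1-\delta_i)\mu_ie^{-\mu_i x}$. Let $s_{(1)}\le\dots\le s_{(n)}$ be the
ordered values of the $s_i$, and let $N=\#\{i:s_i\le T\}$. Technologies are
\emph{symmetric} if $(\delta_i,\lambda_i,\mu_i)$ does not depend on $i$, in
which case the index is dropped.

\subsection{Information and Payoffs}

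Effort is private, and nobody observes $(\theta_i,X_i)$ in advance. News is
seen by the firm that produces it and by the principal. Rivals learn only what
she discloses. After effort $x$ without news, firm $i$ assigns probability
$p^i_x=\delta_ie^{-\lambda_i x}/S_i(x)$ to feasibility.

Let $\eta_t$ count the successes by date $t$, and let $Y$ be the final set of
successful firms. The principal receives $V(|Y|)$ less her payments. The
marginal values $\Delta V(k)=V(k+1)-V(k)$ are nonnegative and weakly
decreasing. A firm receives its payment less its effort cost. All parties
maximize expected undiscounted payoffs. Payments must be nonnegative, and
participation requires each firm's expected payoff to be nonnegative. I write
$\E[Z;H]$ for $\E[Z\mathbf 1_H]$.

\subsection{Mechanisms}

The principal commits to payments, disclosures, and a \emph{termination
policy}. The latter is a profile of stopping times $\tau_i\le T$, possibly
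randomized, based on the history of all firms' news. An unfunded firm has
$\tau_i=0$.\footnote{Firms may be treated differently, as in QS's proof of
their Theorem~1. The rules $\tau^\dagger$ and $\tau_m$ below also satisfy the
symmetry restrictions in their model section.} A mechanism \emph{implements
full effort} if it is an equilibrium for each firm to work at rate one whenever
it is unresolved and not terminated. As in QS, indifferent firms work.

\medskip\noindent\textbf{Interdependent contracts.}
Firm $i$ is paid one constant for its own success and another for its own
breakdown, provided the news arrives no later than $\tau_i$. Termination is
announced at once and is not compensated. QS also permit concealed or
compensated termination. Theorem~\ref{thm:mixed} allows these features in the
competing mechanisms, and Section~\ref{sec:incentives} shows that they do not
affect the comparison with contests.

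\medskip\noindent\textbf{Fixed-prize contests.}
A contest with cutoff $m\in\{1,\dots,n\}$ and pool $B\ge0$ ends for all firms
at $\tau_m$, the earlier of $T$ and the date of the $m$th success. Only its end
is announced. The successful firms, if there are any, split $B$ equally.

\section{Mixed News: Buying the Cheapest Breakthroughs}\label{sec:mixed}

This section first expresses effort cost in terms of outcomes, and then uses
that expression to solve the principal's problem.

\subsection{Primer: The Price of a Breakthrough}

Define the \emph{price} of a success obtained after effort $x$ by
\[
\phi_i(x)=\frac{cS_i(x)}{f_i(x)}=\frac{c}{\lambda_ip^i_x}
=\frac{c}{\lambda_i}\Bigl(1+\frac{1-\delta_i}{\delta_i}\,
e^{(\lambda_i-\mu_i)x}\Bigr).
\]
It is strictly increasing when $\lambda_i>\mu_i$. The price is an accounting
device and need not be paid to anyone.

\begin{lemma}[Cost accounting]\label{lem:cost}
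Suppose $\mu_i>0$. Under any mechanism and any strategies,
\begin{equation}\label{eq:cost}
\E[\phi_i(s_i);\,i\in Y]
=\E[cA_i(T)]
=\frac{c}{\lambda_i}\Prob(i\in Y)
+\frac{c}{\mu_i}\Prob(i\text{ breaks down}).
\end{equation}
\end{lemma}

\begin{proof}
Fix the rivals' draws and all randomization. Let $e_i\le T$ be the total effort
that firm $i$ would exert if its own approach never produced news. Then $e_i$
is independent of $(\theta_i,X_i)$. Actual play agrees with this hypothetical
play until firm $i$'s news arrives. Hence $A_i(T)=X_i\wedge e_i$, and the
approach is resolved exactly when $X_i\le e_i$. Conditional on $e_i$, the three
expressions in \eqref{eq:cost} are therefore the integrals over $[0,e_i]$ of
the three equal functions
\[
\phi_if_i=cS_i=\frac{c}{\lambda_i}f_i+\frac{c}{\mu_i}g_i.\qedhere
\]
\end{proof}

\subsection{Optimal Interdependent Contracts}

Call interdependent contracts \emph{zero-rent} if they pay $c/\lambda_i$ for a
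success and $c/\mu_i$ for a breakdown. Under symmetry, define for $k<n$
\[
\rho(k)=\inf\{t\ge0:p_t\lambda\Delta V(k)\le c\}
=\inf\{t\ge0:\phi(t)\ge\Delta V(k)\}.
\]
Let $\tau^\dagger$ be the first date $t$ at which all approaches are resolved,
or $t=T$, or $t\ge\rho(\eta_t)$.

\begin{theorem}[QS, Theorem 1, with a stronger second part]\label{thm:mixed}
Suppose $\mu_i>0$ for every $i$.
\begin{enumerate}
\item[(i)] Zero-rent contracts with a suitable termination policy are optimal
among mechanisms that implement full effort.
\item[(ii)] Suppose technologies are symmetric and $\lambda>\mu$. Then $\rho$
is weakly decreasing, and zero-rent contracts with $\tau_i=\tau^\dagger$ for
all $i$ are optimal among all mechanisms, whatever effort those mechanisms
induce. The principal's payoff is
\begin{equation}\label{eq:value}
V(0)+\E\sum_{j=1}^{N}\bigl[\Delta V(j-1)-\phi(s_{(j)})\bigr]^+ .
\end{equation}
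\end{enumerate}
\end{theorem}

\begin{proof}
The first step reduces the problem to surplus maximization. The other two solve
it in the symmetric case.

\step{Step 1: The principal collects the surplus.}
By participation, no mechanism gives the principal more than its expected
surplus, $\E[V(|Y|)-\sum_icA_i(T)]$. Consider zero-rent contracts with any
termination policy. Work after termination is unpaid, and by the second
equality in \eqref{eq:cost}, every strategy that avoids such work earns zero.
The same holds after any history at which the firm is unresolved, since its
continuation problem has the same form with $\delta_i$ replaced by the
posterior. These contracts therefore implement full effort and give the
principal the whole surplus.

Under full effort, surplus depends only on the termination policy. Thus every
full-effort mechanism is weakly dominated by zero-rent contracts with the same
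policy. Choosing a surplus-maximizing policy gives~(i). QS take the existence
of such a policy for granted. Appendix~\ref{app:existence} supplies the routine
argument, which part~(ii) does not need.

\step{Step 2: An upper bound.}
Assume the conditions of~(ii). The deadline $\rho$ is weakly decreasing because
$\Delta V$ is. By the first equality in \eqref{eq:cost}, the expected surplus
of any mechanism is
\[
\E\Bigl[V(|Y|)-\sum_{i\in Y}\phi(s_i)\Bigr].
\]
For $j\le N$, put $z_j=\Delta V(j-1)-\phi(s_{(j)})$. Only firms with $s_i\le T$
can succeed, so $|Y|\le N$. Since $\phi$ is increasing, on every path
\begin{equation}\label{eq:bound}
V(|Y|)-\sum_{i\in Y}\phi(s_i)
\;\le\;V(0)+\sum_{j=1}^{|Y|}z_j
\;\le\;V(0)+\sum_{j=1}^{N}z_j^+ .
\end{equation}
So no mechanism yields more than \eqref{eq:value}.

\step{Step 3: The rule $\tau^\dagger$ attains the bound.}
Almost surely, the finite $s_i$ are distinct and differ from $T$ and from every
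$\rho(k)$. Under full effort, successes arrive at dates
$s_{(1)},s_{(2)},\dots$ until termination. Having obtained $j-1$ of them, the
rule $\tau^\dagger$ obtains the next exactly when
$s_{(j)}<T\wedge\rho(j-1)$, that is, when $j\le N$ and $z_j>0$. The sequence
$z_j$ is decreasing, so the rule collects all of its positive terms and no
others. Both inequalities in \eqref{eq:bound} are then equalities.
\end{proof}

The proof explains why selective termination cannot help. Dropping a firm saves
effort, but the prices already account for that saving, and the only remaining
effect is to remove an item from the list. QS's key lemma, that an additional
unresolved firm has nonnegative value (their Lemma~5), is now a by-product. An
extra firm weakly raises $N$ and weakly lowers each $s_{(j)}$, so it weakly
raises \eqref{eq:value}. To start from date $t$ with $k$ successes, apply the
same formula with prior $p_t$, horizon $T-t$, and value $V(k+\cdot)$.

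\section{Pure Good News: Contests Versus Contracts}

In this section technologies are symmetric, $\mu=0$, and $n\ge2$. Thus $S=1-F$
and $f=\lambda(\delta-F)$, and $N$ is binomial with parameters $n$ and
$q=F(T)$. Fix a cutoff $m$. The aim is to compare the contest with contracts
that use the same stopping rule $\tau_m$. Let
\[
B^*=\phi(T)=\frac{c}{\lambda p_T}.
\]

\subsection{Effort Incentives}\label{sec:incentives}

Fix a firm whose rivals exert full effort. Let $L$ be the date at which it is
terminated if it never succeeds. This is the smaller of $T$ and the $m$th
smallest of the rivals' $s_j$, with $L=T$ when $m=n$. Always $\Prob(L=T)>0$,
and for $m<n$ the rest of the distribution has a positive density on $(0,T)$.

Let $K$ count the rivals with $s_j\le T$. If the firm succeeds before $L$, the
contest ends with $m\wedge(K+1)$ winners, regardless of the date of that
success. Define the firm's reward by
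\[
R=\E\Bigl[\frac{B}{m\wedge(K+1)}\Bigm|L\Bigr].
\]
Then $R\ge B/m$, with equality when $L<T$. Moreover, $R$ is constant if $m=1$
or $m=n$. Under contracts, let $R$ denote the constant success payment instead.

The firm observes nothing before success or termination, so a pure strategy is
a path $\alpha$ that it follows until then. Conditioning on the rivals' draws
gives its payoff:
\[
U(\alpha)=\E\bigl[u_R(A(L))\bigr],
\qquad\text{where}\quad
u_r(x)=rF(x)-c\int_0^xS(y)\,dy .
\]
The derivative of $u_r$ has two useful forms,
\begin{equation}\label{eq:uprime}
u_r'(x)=f(x)\bigl(r-\phi(x)\bigr)=(\lambda\delta r-c)-(\lambda r-c)F(x).
\end{equation}
In particular, $u_r$ is concave when $\lambda r\ge c$. Along the full-effort
path, the marginal return to effort at date $t$ is
\[
D(t)=\E[u_R'(L);\,L\ge t],\qquad t\in[0,T].
\]
It is continuous because $L$ has no atom below $T$.

\begin{lemma}[First-order conditions]\label{lem:foc}
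Full effort is implemented only if $D\ge0$ on $[0,T]$. This condition is also
sufficient when $\lambda R\ge c$. If $R$ is constant, full effort is
implemented if and only if $R\ge B^*$.
\end{lemma}

\begin{proof}
Lowering effort from $1$ to $1-\varepsilon$ on an interval $J$ changes $U$ by
$-\varepsilon\int_JD+o(\varepsilon)$. This proves necessity.

For sufficiency, take any path $\alpha$ and date $t$. Let $\beta$ agree with
$\alpha$ before $t$ and equal one afterward. Under either path, cumulative
effort at $L$ is at most $L$, and concavity gives $u_R'\ge u_R'(L)$ on $[0,L]$.
Hence
\[
U(\beta)-U(\alpha)\ge\E\Bigl[u_R'(L)\int_0^L(\beta-\alpha)\Bigr]
=\int_0^T(\beta-\alpha)D\ge0 .
\]
The firm reaches $t$ unresolved and active with positive probability, so full
effort from $t$ onward is optimal after any past effort. It also satisfies
participation, since $U(0)=0$.

If $R$ is constant, then $D(T)=\Prob(L=T)f(T)(R-B^*)$, so $R\ge B^*$ is
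necessary. Conversely, $R\ge B^*$ gives $\lambda R\ge c$ and, by
\eqref{eq:uprime}, $u_R'\ge0$ on $[0,T]$.
\end{proof}

The cheapest contracts therefore pay $B^*$ per success. Compensating or
concealing termination cannot improve on them. Indeed, if the success payment
is $r<B^*$, then $u_r'<0$ on some interval $[x,T]$, and quitting at $x$ is
strictly profitable. Compensation for being unresolved at termination only adds
to the gain from quitting. So does concealment, under which quitting also
avoids unpaid work. Thus $r\ge B^*$ remains necessary, and compensation only
adds to spending.

\subsection{Fixed-Prize Contests}

Define
\[
h=\E[N\wedge m\mid N>0],\qquad \bar B=hB^* .
\]

\begin{theorem}[QS, Theorem 3]\label{thm:contest}
Consider the contest with cutoff $m$ and pool $\bar B$.
\begin{enumerate}
\item[(i)] Under full effort, it has the same expected innovation value and
expected spending as contracts that pay $B^*$ and stop at $\tau_m$.
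\item[(ii)] If $m=1$ or $m=n$, then $\bar B$ is the least pool that implements
full effort. If $1<m<n$, then $\bar B$ implements full effort if and only if
\begin{equation}\label{eq:condition}
h\ge mp_T/\delta .
\end{equation}
\item[(iii)] If $1<m<n$, the horizons that satisfy \eqref{eq:condition} form an
interval $[T_m^*,\infty)$ with $T_m^*>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[QS, Corollary 1]\label{cor:contest}
Compare the cheapest contest and the cheapest contracts that implement full
effort under $\tau_m$. Their expected spending is equal if $m=1$ or $m=n$. If
$1<m<n$, the contest costs strictly more when $T<T_m^*$, the same when
$T=T_m^*$, and strictly less when $T>T_m^*$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:contest} and Corollary~\ref{cor:contest}]
Consider an arbitrary pool $B$.

\step{Step 1: Expected spending.}
Under full effort both mechanisms produce $N\wedge m$ successes. In
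expectation, the contest spends $B\,\Prob(N>0)$ and the contracts spend
$B^*\E[N\wedge m]=\bar B\,\Prob(N>0)$. This proves~(i) and reduces the
corollary to comparing the least implementing pool with $\bar B$. That pool
exists: the incentive constraints are weak inequalities affine in $B$, and they
hold at $B=mB^*$, where $R\ge B^*$ and so $D\ge0$.

Each firm receives a fraction $1/n$ of expected spending. With
$\pi=\Prob(N>0)/n$, this gives
\begin{equation}\label{eq:budget}
\E[(R-B^*)F(L)]=\pi(B-\bar B).
\end{equation}
If $m=1$ or $m=n$, then $R$ is constant, and \eqref{eq:budget} shows that
$R\ge B^*$ exactly when $B\ge\bar B$. Lemma~\ref{lem:foc} settles these cases.
From now on let $1<m<n$.

\step{Step 2: Interpolation.}
By \eqref{eq:uprime}, $u_r'(x)$ is affine in $F(x)$. Interpolating between
$x=0$ and $x=T$ gives
\[
q\,u_R'(L)=(\lambda\delta R-c)\bigl(q-F(L)\bigr)+f(T)(R-B^*)F(L).
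\]
Take expectations over $\{L\ge t\}$. The first term vanishes unless $L<T$, in
which case $R=B/m$. For the second, use \eqref{eq:budget} and subtract the
contribution of $\{L<t\}$, where again $R=B/m$. The result is
\begin{equation}\label{eq:key}
\begin{aligned}
qD(t)={}&\Bigl(\frac{\lambda\delta B}{m}-c\Bigr)\,\E[q-F(L);\,L\ge t]\\
&+f(T)\Bigl(B^*-\frac Bm\Bigr)\,\E[F(L);\,L<t]\;+\;f(T)\,\pi\,(B-\bar B).
\end{aligned}
\end{equation}

\step{Step 3: Signs.}
The first expectation in \eqref{eq:key} is positive for $t<T$ and zero at $T$.
The second is positive for $t>0$ and zero at $0$. At $B=\bar B$ the last term
vanishes, the second coefficient is positive because $h<m$, and the first
coefficient is
\[
d=c\Bigl(\frac{\delta h}{mp_T}-1\Bigr).
\]
Condition \eqref{eq:condition} says that $d\ge0$. Note also that $D(0)$ is
strictly increasing in $B$ and has the sign of $d$ at $B=\bar B$. Now apply
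Lemma~\ref{lem:foc}.
\begin{itemize}
\item If $d<0$, then $D(0)<0$ for all $B\le\bar B$. The least implementing pool
exceeds $\bar B$.
\item If $d\ge0$, then at $\bar B$ we have $D\ge0$ and
$\lambda R\ge\lambda\bar B/m\ge c/\delta>c$, so $\bar B$ implements full
effort. When $d=0$, every smaller pool has $D(0)<0$, so $\bar B$ is least. When
$d>0$, $D$ is strictly positive on the compact interval $[0,T]$, so by
continuity a slightly smaller pool also works.
\end{itemize}
This proves~(ii). It remains to determine the sign of $d$.

\step{Step 4: The critical horizon.}
Given $N>0$, the probability that $N=k$ is proportional to
$\binom nke^{k\xi}$, where $\xi=\log\frac{q}{1-q}$ increases with $T$. Therefore
\[
\frac{\partial h}{\partial\xi}=\operatorname{Cov}(N\wedge m,\,N\mid N>0)\ge0,
\]
because both variables are nondecreasing in $N$. So $h$ is continuous and
nondecreasing in $T$, and $h\to1$ as $T\to0$. Meanwhile $mp_T/\delta$ falls
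continuously and strictly from $m>1$ to $0$. The two cross at exactly one
horizon $T_m^*>0$, and $d$ has the sign of $T-T_m^*$. This proves~(iii) and the
corollary.
\end{proof}

Identity \eqref{eq:key} has a simple reading. The pool $\bar B$ pays less than
$B^*$ when rivals end the contest early, and makes up the difference when they
do not. A firm that is still active at date $t$ has escaped some of the
low-reward histories, and the second term measures this gain. At date zero
there is no such gain. The firm then works only if the smallest share, $B/m$,
covers the initial price $\phi(0)=c/(\lambda\delta)$.

\section{Conclusion}

Both proofs condition on what a firm would face if it never produced news. In
the principal's problem, this turns effort cost into a price per breakthrough,
and the success-dependent deadline becomes the rule of buying the cheapest
breakthroughs first. In the contest, it turns the firm's dynamic problem into a
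concave one whose first-order conditions can be signed directly. With
asymmetric technologies, Lemma~\ref{lem:cost} still holds, but breakthroughs
need not arrive in order of price. Like QS, I do not characterize the optimal
termination policy in that case.

\appendix
\section{Appendix: Omitted Proof in Section~\ref{sec:mixed}}
\label{app:existence}

\begin{proof}[Existence of a surplus-maximizing termination policy]
Conditioning on any randomization shows that it is enough to consider
deterministic policies. Suppose that at date $t$ there have been $k$ successes
and that $I$ is the set of unresolved active firms. Let $W(k,I,t)$ be the
supremum, over policies, of expected final value less future cost under full
effort. I show by induction on $|I|$ that $W$ is continuous in $t$ and is
attained by a policy that depends measurably on $t$. The base case is
$W(k,\varnothing,t)=V(k)$.

For nonempty $I$, a policy specifies the first date $u\in[t,T]$ at which it
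terminates a firm if no news arrives, and a firm $j\in I$ terminated then.
Simultaneous terminations are listed one after another. The first event,
whether news or termination, removes one firm, and after it an optimal
continuation exists by induction. Writing $S_I=\prod_{i\in I}S_i$, we obtain
\[
S_I(t)\,W(k,I,t)=\sup_{j\in I,\;u\in[t,T]}
\Bigl\{S_I(u)\,W(k,I\setminus j,u)+\int_t^uw(v)\,dv\Bigr\},
\]
where
\[
w(v)=\sum_{i\in I}S_{I\setminus i}(v)
\bigl[f_i(v)W(k+1,I\setminus i,v)+g_i(v)W(k,I\setminus i,v)-cS_i(v)\bigr].
\]
The expression in braces is continuous in $(t,u)$, so the supremum is attained
and is continuous in $t$. Changing $t$ alters that expression only by a term
independent of $u$. Hence, for each $j$, the smallest maximizing $u$ is
nondecreasing in $t$ and thus measurable. Choosing the smallest optimal $j$
completes the induction.
\end{proof}

\begin{thebibliography}{99}

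\bibitem[Armstrong(2017)]{Armstrong}
Armstrong, M. (2017). Ordered consumer search.
\emph{Journal of the European Economic Association}, 15(5):989--1024.

\bibitem[Choi(2026)]{Choi}
Choi, M. (2026). Understanding Pandora's rule: Why it works and when it works.
arXiv:2612.02097.

\bibitem[Choi et~al.(2018)]{CDK}
Choi, M., Dai, A.~Y., and Kim, K. (2018). Consumer search and price
competition. \emph{Econometrica}, 86(4):1257--1281.

\bibitem[Dumitriu et~al.(2003)]{DTW}
Dumitriu, I., Tetali, P., and Winkler, P. (2003). On playing golf with two
balls. \emph{SIAM Journal on Discrete Mathematics}, 16(4):604--615.

\bibitem[Gupta et~al.(2019)]{GJSS}
Gupta, A., Jiang, H., Scully, Z., and Singla, S. (2019). The Markovian price of
information. In \emph{Integer Programming and Combinatorial Optimization}.
arXiv:1902.07856.

\bibitem[Halac et~al.(2017)]{HKL}
Halac, M., Kartik, N., and Liu, Q. (2017). Contests for experimentation.
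\emph{Journal of Political Economy}, 125(5):1523--1569.

\bibitem[Kleinberg et~al.(2016)]{KWW}
Kleinberg, R., Waggoner, B., and Weyl, E.~G. (2016). Descending price optimally
coordinates search. In \emph{ACM Conference on Economics and Computation}.
arXiv:1603.07682.

\bibitem[Qiu and Snyder(2026)]{QS}
Qiu, X. and Snyder, C.~M. (2026). Contests versus contracts in innovation
procurement. arXiv preprint, November 2026.

\bibitem[Singla(2018)]{Singla}
Singla, S. (2018). The price of information in combinatorial optimization.
In \emph{ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Weber(1992)]{Weber}
Weber, R. (1992). On the Gittins index for multiarmed bandits.
\emph{Annals of Applied Probability}, 2(4):1024--1033.

\bibitem[Weitzman(1979)]{Weitzman}
Weitzman, M.~L. (1979). Optimal search for the best alternative.
\emph{Econometrica}, 47(3):641--654.

\end{thebibliography}

\end{document}
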